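# Balanced Sobolev orthogonal polynomials for general Freud weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro, Moreno-Balcázar, Peña and Rezola found the relative asymptotics of balanced Sobolev orthogonal polynomials for the weight $e^{-x^4}$, with one derivative, equal measures and a sufficiently regular sequence of parameters. We obtain the asymptotics for general Freud weights, not necessarily even, with any number of derivatives, different measures and arbitrary parameters. The limit contains the Szegő function of an explicit mixture of the measures. We also obtain norm asymptotics and Plancherel–Rotach asymptotics off the support and in its interior.

## 1. Introduction and results

### 1.1 Previous results

Let $S_n$ be the monic polynomial of degree $n$ minimizing $\int P^2d\mu_0+\lambda_n\int P'^2d\mu_1$. The paper [AMPR] asks how to choose $\lambda_n$, for unbounded supports, so that both measures affect the asymptotics. It proposes heuristically $\lambda_n\asymp a_n^2/n^2$, where $a_n$ is the Mhaskar–Rakhmanov–Saff number, and proves the following case. Put $\varphi(t)=t+\sqrt{t^2-1}$.

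**Theorem ([AMPR]).** *Let $d\mu_0=d\mu_1=e^{-x^4}dx$, with monic orthogonal polynomials $P_n$. Suppose that $\lambda_n$ decreases, $n^{7/4}(\lambda_{n-2}-\lambda_n)\to0$, $n^{1/4}(\lambda_{n-2}/\lambda_n-1)\to0$ and $n^{3/2}\lambda_n\to L$. Then, locally uniformly in $\mathbb C\setminus\mathbb R$,*
$$\frac{S_n}{P_n}\to\Big(1-\varphi\big(\tfrac{20L+3\sqrt3}{12L}\big)^{-1}\Big)^{-1},$$
*with the values $1$ for $L=0$ and $3/2$ for $L=\infty$.*

For constant $\lambda$ this is due to Cachafeiro, Marcellán and Moreno-Balcázar [CMM]. For constant $\lambda$ and general convex exponential weights, Geronimo, Lubinsky and Marcellán [GLM] showed that $S_n'$ behaves like $nP_{n-1}$ and deduced strong asymptotics. Zero distributions are treated in [DOP]. Balanced products on bounded sets are studied in [AMR, MFS, MS].

Recently Little [Li] gave a Riemann–Hilbert representation for polynomial potentials. His account lists only the quartic weight in the balanced regime, and notes that existing methods do not reach the local oscillations of $S_n$ there. I know of no later extension of the theorem above.

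### 1.2 Setting

Let $W=e^{-Q}$, where $Q\in C^1(\mathbb R)\cap C^2(\mathbb R\setminus\{0\})$ and $Q(0)=0$. Assume that for some constants $0<A\le1\le B$,
$$xQ'(x)>0,\quad A\le \frac{xQ''(x)}{Q'(x)}\le B\quad(x\ne0),\qquad Q(x)\asymp Q(-x)\quad(x\ge1).\tag{F}$$
This includes $Q=c|x|^\alpha$ for every $\alpha>1$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(W^2dx)$. Let $P_n$ be the monic orthogonal polynomials for $W^2$, and $p_n=P_n/\|P_n\|$.

Fix measurable functions $\rho_0,\dots,\rho_m$ such that, for some $\gamma>1/2$,
$$\inf\rho_r>0,\qquad|\rho_r(x)-1|\le C(1+|x|)^{-\gamma}.$$
For $\lambda_0=1$ and $\lambda_1,\dots,\lambda_m\ge0$, let $S_n$ be the monic orthogonal polynomial of degree $n$ for
$$\langle P,R\rangle_\lambda=\sum_{r=0}^m\lambda_r\int_{\mathbb R}P^{(r)}R^{(r)}\rho_rW^2\,dx .$$

Let $\Delta_n=[a_{-n},a_n]$ be the Mhaskar–Rakhmanov–Saff interval, with centre $\beta_n$ and half-length $\delta_n$. With $x_n(\theta)=\beta_n+\delta_n\cos\theta$, it is defined by
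$$\int_0^\pi Q'(x_n(\theta))\,d\theta=0,\qquad\frac1\pi\int_0^\pi x_n(\theta)Q'(x_n(\theta))\,d\theta=n.\tag{1}$$
The equilibrium density of mass $n$, at $x=x_n(\theta)$ with $0\le\theta\le\pi$, is
$$\sigma_n(x)=\frac{\delta_n\sin\theta}{\pi^2}\int_0^\pi\frac{Q'(x_n(\phi))-Q'(x)}{x_n(\phi)-x}\,d\phi.\tag{2}$$
Put $N_n=n/\delta_n$ and $\Theta_n(x)=\pi\int_x^{a_n}\sigma_n+\theta/2-\pi/4$. Define $\theta_n\in(0,\pi)$ by $x_n(\theta_n)=0$. Finally, set
$$H_n(x)=\sum_{r=0}^m\lambda_r\big(Q'(x)^2+\pi^2\sigma_n(x)^2\big)^r,\qquad \rho_n^*=\frac1{H_n(0)}\sum_{r=0}^m\lambda_r(\pi\sigma_n(0))^{2r}\rho_r,$$
$$D_n(\zeta)=\exp\Big(\frac1{4\pi}\int_{-\pi}^{\pi}\frac{e^{i\theta}+\zeta}{e^{i\theta}-\zeta}\log H_n(x_n(\theta))\,d\theta\Big),\qquad f_n(\zeta)=\frac{D_n(0)}{D_n(\zeta)}.$$
Thus $\rho_n^*$ is a convex combination of the $\rho_r$. We shall see that $f_n$ is continuous on the closed unit disc and that $|f_n|\asymp1$ there.

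### 1.3 New results

**Theorem 1.** *As $n\to\infty$, the following hold uniformly in $(\lambda_1,\dots,\lambda_m)\in[0,\infty)^m$.*

*(a) Locally uniformly in the upper half-plane $\mathbb C_+$,*
$$\frac{S_n(z)}{P_n(z)}=f_n(e^{-i\theta_n})\exp\Big(-\frac1{2\pi i}\int_{\mathbb R}\frac{\log\rho_n^*(x)}{x-z}\,dx\Big)+o(1).$$
*The lower half-plane follows by conjugation.*

*(b) $\langle S_n,S_n\rangle_\lambda=(1+o(1))\,D_n(0)^2\|P_n\|^2$.*

*(c) Locally uniformly for $t\in\mathbb C\setminus[-1,1]$,*
$$(S_n/P_n)(\beta_n+\delta_nt)=f_n(1/\varphi(t))+o(1).$$

*(d) Suppose all $\rho_r\equiv1$, and fix $\varepsilon>0$. Uniformly for $x=x_n(\theta)$ with $\varepsilon\le\theta\le\pi-\varepsilon$,*
$$\sqrt{\tfrac\pi2\delta_n\sin\theta}\ \frac{S_n(x)W(x)}{\|P_n\|}=\operatorname{Re}\big(e^{i\Theta_n(x)}f_n(e^{-i\theta})\big)+o(1),$$
*provided that either $\max_r\lambda_rN_n^{2r}\le1/\varepsilon$ or $|x|\ge\varepsilon\delta_n$.*

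By uniformity, the parameters may depend on $n$ in any way. We shall see that $\sigma_n(0)\asymp n/a_n$. Hence, for $m=1$, both $\rho_0$ and $\rho_1$ keep a share bounded away from zero in $\rho_n^*$ exactly when $\lambda_1\asymp a_n^2/n^2$. This proves the balancing rule of [AMPR] for our class of measures.

**Corollary 2.** *Let $V=|x|^\alpha$ with $\alpha>1$, or let $V$ be any monic real polynomial of even degree $\alpha\ge2$. Let $\tilde P_n$ be the monic orthogonal polynomials for $e^{-V}$. Let $S_n$ be the monic minimizer of $\int(P^2+\lambda_nP'^2)e^{-V}dx$, where $\lambda_n\ge0$ and $n^{2-2/\alpha}\lambda_n\to L\in[0,\infty]$. Put*
$$\Lambda=L\Big(\frac\alpha{2\pi}\int_0^\pi|\cos\theta|^\alpha d\theta\Big)^{2/\alpha},\qquad d(\zeta)=2\zeta\,{}_2F_1\big(1,1-\tfrac\alpha2;1+\tfrac\alpha2;-\zeta^2\big).$$
*Then, locally uniformly in $\mathbb C\setminus\mathbb R$,*
$$\frac{S_n}{\tilde P_n}\to\exp\Big(\frac1{2\pi}\int_0^\pi\log\frac{1+\Lambda|d(e^{i\theta})|^2}{1+\Lambda\alpha^2/(\alpha-1)^2}\,d\theta\Big).$$
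*For $L=\infty$ the limit is $2(\alpha-1)/\alpha$.*

The case $V=x^4$ is the theorem of [AMPR] without its three regularity hypotheses on $\lambda_n$. We do not treat $\alpha\le1$, potentials of faster than polynomial growth, or the edges of $\Delta_n$.

The proof shows that differentiation is asymptotically a Toeplitz operator in the basis $p_n,p_{n-1},\dots$. A commutator estimate, in the spirit of Jaffard's theorem on off-diagonal decay, gives $\ell^1$ convergence of the coefficients of $S_n$. Different measures are then compared through the Christoffel–Darboux kernel, as in Korous's classical method.

## 2. Facts about the ordinary polynomials

Constants $c,C>0$ never depend on $n$ or $\lambda$. Let $\Pi_n$ denote the polynomials of degree at most $n$.

By (F), $1+A\le xQ'/Q\le1+B$, and $W$ belongs to the Levin–Lubinsky class $\mathcal F(C^2+)$. We use five results from [LL], stated for our case.

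**(L1)** [LL, Chs. 2–3]. The intervals $\Delta_n$ increase to $\mathbb R$, and $Q(a_{\pm n})\asymp n(|a_{\pm n}|/\delta_n)^{1/2}$. For $n/2\le j\le n$, we have $|1-a_{\pm j}/a_{\pm n}|\le C(1-j/n)$.

Condition (F) gives $u^A\le Q'(ux)/Q'(x)\le u^B$ for $u\ge1$. With (L1), it follows that $|a_{-n}|\asymp a_n\asymp\delta_n$ and $|Q'(\pm\delta_n)|\asymp N_n$. In particular $\theta_n$ stays in a compact subset of $(0,\pi)$. For $1\le j\le n$ we also get
$$\delta_n/\delta_j\ge c(n/j)^{1/(1+B)},\qquad c(n/j)^{A/(1+A)}\le N_n/N_j\le n/j.\tag{3}$$
We set $N_0=N_1$.

**(L2)** [LL, Thm. 4.1]. For $P\in\Pi_n$, $\ \|P\|^2\le2\int_{\Delta_{n+1}}P^2W^2$.

**(L3)** [LL, Thms. 1.17 and 10.3]. On $\mathbb R$, $|p_nW|\le C|(x-a_{-n})(a_n-x)|^{-1/4}$. Also $|PW|\le CN_n^{1/2}\|P\|$ for $P\in\Pi_n$.

**(L4)** [LL, Ch. 15]. In the recurrence $xp_n=b_{n+1}p_{n+1}+b_n'p_n+b_np_{n-1}$, we have $b_n/\delta_n\to1/2$ and $(b_n'-\beta_n)/\delta_n\to0$.

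**(L5)** [LL, Ch. 15]. For fixed $l\ge0$, uniformly for $x=x_n(\theta)$ with $\theta$ in compact subsets of $(0,\pi)$,
$$\sqrt{\tfrac\pi2\delta_n\sin\theta}\ (p_{n-l}W)(x)=\cos(\Theta_n(x)-l\theta)+o(1).$$
The case $l=0$ implies the others. Indeed, by [BR], $\sigma_n-\sigma_{n-1}$ is the average of the arcsine densities of the intervals $\Delta_u$, $n-1\le u\le n$. Hence $\Theta_n-\Theta_{n-1}=\theta+o(1)$.

## 3. Differentiation in the orthonormal basis

### 3.1 A matrix calculus

Put $s_*=(1+A)/2$. Exponents $s,s'$ always lie in $(1/2,s_*)$. Let $\mathcal H_s$ be the space of power series $g=\sum_{l\ge0}g_l\zeta^l$ with
$$\|g\|_s^2=\sum(1+l)^{2s}|g_l|^2<\infty.$$
It is a Banach algebra, continuously embedded in $\ell^1$ and in a Hölder space on the circle. By Gelfand theory, an element with no zeros in the closed disc is invertible.

Write $g_n\Rightarrow g$ for convergence in every $\mathcal H_s$. This is equivalent to coefficientwise convergence together with boundedness in every $\mathcal H_s$. A sequence bounded in every $\mathcal H_s$ therefore has a $\Rightarrow$-convergent subsequence.

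For $P=\sum_{j\le n}c_jp_j$, put
$$[P]_n=\sum_{l=0}^nc_{n-l}\zeta^l,\qquad\|P\|_{n,s}=\|[P]_n\|_s,\qquad P^+=\sum_{n/2\le j\le n}c_jp_j.$$
Call a linear map $X$ on polynomials *tame* if it does not increase degrees and $|X|_s:=\sup_k\|Xp_k\|_{k,s}<\infty$ for every $s$.

**Lemma 3.** *Let $X$ be tame, $P\in\Pi_n$ and $s'<s$. Let $X^*$ be the adjoint of $X|_{\Pi_n}$, and define $K_sp_j=(1+n-j)^sp_j$. Then*

1. $\|XP\|\le C|X|_s\|P\|$;
2. $\|XP\|_{n,s}\le C|X|_s\|P\|_{n,s}$;
3. $\|(K_sX-XK_s)P\|+\|(K_sX^*-X^*K_s)P\|\le C|X|_s\|P\|_{n,s'}$.

*Proof.* The $j$-th coefficient of $XP$ is $\sum_{k=j}^nX_{jk}c_k$. Cauchy–Schwarz with the summable weights $(1+k-j)^{-2s}$ gives the first bound. For the second, use the weights $(1+k-j)^{-2s}(1+n-k)^{-2s}$, whose sum over $k$ is at most $C(1+n-j)^{-2s}$.

For the third, let $\tilde X_{jk}=(k-j)^{s-s'}|X_{jk}|$ for $j\le k$, so that $|\tilde X|_{s'}\le|X|_s$. Since $1-u^s\le(1-u)^{s-s'}$ on $[0,1]$,
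$$0\le(1+n-j)^s-(1+n-k)^s\le(1+n-j)^{s'}(k-j)^{s-s'}.$$
So the two commutators are dominated entrywise by $K_{s'}\tilde X$ and $\tilde X^*K_{s'}$. Apply the second and first bounds, respectively, to $\tilde X$. ∎

Thus products of tame maps are tame. A tame map with $[Xp_k]_k\Rightarrow0$ is a norm limit of finite-rank maps, hence compact.

The identity $[XP]_n=\sum_lc_{n-l}\zeta^l[Xp_{n-l}]_{n-l}$ and Lemma 3(2) give the following rule, valid along any subsequence of $n$.

**Product rule.** *Suppose the $X_n$ are uniformly tame, $[X_np_{n-l}]_{n-l}\Rightarrow\chi$ for each fixed $l$, and $[R_n]_n\Rightarrow g$. Then $[X_nR_n]_n\Rightarrow\chi g$.*

### 3.2 The symbol of the derivative

Put $v_n(t)=2Q'(\beta_n+\delta_nt)/N_n$ and
$$d_{n,l}=\frac1\pi\int_0^\pi v_n(\cos\theta)\cos l\theta\,d\theta,\qquad d_n(\zeta)=\sum_{l\ge1}d_{n,l}\zeta^l.$$
By (1), $d_{n,0}=0$ and $d_{n,1}=2$.

**Lemma 4.** *The sequences $d_n$ and $\zeta/d_n$ are bounded in every $\mathcal H_s$. Moreover $d_n-d_{n-1}\Rightarrow0$, $\ [p_n'/N_n]_n-d_n\Rightarrow0$, and*
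$$N_nd_n(e^{i\theta})=Q'(x)+i\pi\sigma_n(x),\qquad x=x_n(\theta),\ 0\le\theta\le\pi.\tag{4}$$

*Proof.* **Approximation of $v_n$.** Use the variable $t=(x-\beta_n)/\delta_n$, and let $t_n=\cos\theta_n$. Choose $C_0\ge1$ such that $\Delta_{3n+1}$ lies in $|t|\le C_0$ for all $n$.

On $I=[-2C_0,2C_0]$, (F) gives $0<v_n'(t)\le C|t-t_n|^{A-1}$ for $t\neq t_n$. Hence, for $t,u\in I$,
$$|v_n(t)-v_n(u)|\le C|t-u|\,(|t-t_n|+|u-t_n|)^{A-1}\le C|t-u|^{s_*}|t-t_n|^{s_*-1}.$$
Convolve $v_n(2C_0\cos\phi)$ with a Jackson kernel of degree less than $M$. This gives a polynomial $R$ of degree less than $M$ such that, on $I$,
$$|R|\le C,\qquad|v_n(t)-R(t)|\le CM^{-s_*}|t-t_n|^{s_*-1}.$$

Let $\nu$ be the arcsine measure on $[-1,1]$. Let $\nu_n$ be the measure $p_n^2W^2dx$ in the variable $t$. Both have densities at most $C|1-t^2|^{-1/2}$, by (L3). For $M\le n$, (L2) gives $\int t^{2n}(1+R^2)\,d\nu_n\le CC_0^{2n}$. Since $|v_n(t)|\le C(1+|t|)^B$, it follows that $\int_{\mathbb R\setminus I}(v_n^2+R^2)\,d\nu_n\le C4^{-n}$.

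Now $2s_*-2>-1$, and $t_n$ stays away from $\pm1$. Therefore
$$\|v_n-R\|_{L^2(\nu)}\le CM^{-s_*}\quad(M\ge1),\qquad\|v_n-R\|_{L^2(\nu_n)}\le CM^{-s_*}\quad(M\le n).\tag{5}$$

**Coefficients.** By integration by parts, the coefficient of $\zeta^l$ in $[p_n'/N_n]_n$ is $e_{n,l}=(v_np_n,p_{n-l})$ for $1\le l\le n$. The other coefficients vanish. Since $(Rp_n,p_{n-l})=0$ for $l\ge M$, Bessel's inequality and (5) give
$$\sum_{l\ge M}\big(e_{n,l}^2+d_{n,l}^2\big)\le CM^{-2s_*}.$$
So both series are bounded in every $\mathcal H_s$.

For fixed $M$, the coefficients of $R$ are bounded. By (L1) and (L4), for fixed $l$,
$$(Rp_n,p_{n-l})-\frac1\pi\int_0^\pi R(\cos\theta)\cos l\theta\,d\theta\to0.$$
Letting $M\to\infty$ in (5), we obtain $e_{n,l}-d_{n,l}\to0$. Also $v_n-v_{n-1}\to0$ uniformly on $[-1,1]$, by (L1) and equicontinuity. Hence $d_n-d_{n-1}\Rightarrow0$.

**Invertibility.** The real part of (4) is the cosine series of $v_n(\cos\theta)$. The imaginary part follows from (2), which is the standard formula for the conjugate of an even Hölder function.

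The function $v_n$ increases, vanishes at $t_n$, and satisfies $|v_n(t)|\ge c|t-t_n|^B$ on $[-1,1]$. So (2) and (4) give
$$\operatorname{Im}d_n(e^{i\theta})\ge c\sin\theta\quad(0\le\theta\le\pi),\qquad|d_n(\pm1)|\ge c.\tag{6}$$
The closure of $\{d_n\}$ in $\mathcal H_s$ is compact. Each of its elements $d$ has real coefficients and satisfies (6), so it has no zeros on the circle. The harmonic function $\operatorname{Re}((1-\zeta^2)d/\zeta)$ equals $2$ at the origin and $2\sin\theta\operatorname{Im}d\ge0$ on the circle. It is therefore positive in the open disc. Thus $d/\zeta$ is invertible in $\mathcal H_s$, and continuity of inversion bounds $\zeta/d_n$. ∎

**Lemma 5.** *For each $r\ge0$, the map $F_rp_k=N_k^{-r}p_k^{(r)}$ is tame, and $[F_rp_k]_k-d_k^r\Rightarrow0$. For all real polynomials $P=\sum c_jp_j$,*
$$\|P^{(r)}\|^2\asymp\sum_{j\ge r}N_j^{2r}c_j^2.\tag{7}$$

*Proof.* We have $F_r=F_{r-1}E$, where $E_{jk}=(N_j/N_k)^{r-1}(F_1)_{jk}$. By (3) and Lemma 4, $E$ is tame and $[Ep_k]_k-d_k\Rightarrow0$. The first two claims follow by induction, using the product rule along subsequences on which $d_k$ converges. Lemma 3(1) gives the upper bound in (7).

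For the lower bound, define a tame map $Z$ by letting $[Zp_k]_k$ be the Taylor polynomial of degree $k$ of $(\zeta/d_k)^r$. The product rule gives $[ZF_rp_k]_k\Rightarrow\zeta^r$. So, on the closed span of $\{p_k:k\ge r\}$, the operator $ZF_r$ is a compact perturbation of the isometry $p_k\mapsto p_{k-r}$.

If $F_r$ were not bounded below on this span, compactness would give a unit vector $y=\sum_{j\ge r}y_jp_j$ with $F_ry=0$. The partial sums of $g=\sum y_jN_j^{-r}p_j$ converge in $L^2(W^2)$, and their $r$-th derivatives converge to $F_ry=0$. Hence $g$ is a polynomial of degree less than $r$. It is orthogonal to $p_0,\dots,p_{r-1}$, so $g=0$, a contradiction. ∎

## 4. The coefficients of the Sobolev polynomial

Let $n\ge2m$, and write $\hat S_n=S_n/\|P_n\|$. Let $\hat S_n^0$ be the same polynomial for $\rho_0=\dots=\rho_m=1$. Put
$$\omega_j^2=\sum_{r\le\min(j,m)}\lambda_rN_j^{2r},\qquad\partial_r=\frac{\sqrt{\lambda_r}}{\omega_n}\frac{d^r}{dx^r}.$$
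By (7), uniformly in $\lambda$,
$$\langle P,P\rangle_\lambda\asymp\sum_j\omega_j^2c_j^2.\tag{8}$$
By (3),
$$c\le\omega_n/\omega_j\le C(N_n/N_j)^m\qquad(m\le j\le n).\tag{9}$$

**Lemma 6.** $\|\hat S_n\|+\|\hat S_n^0\|\le Cn^m$.

*Proof.* Write $\hat S_n=q+R$, with $q\in\Pi_{m-1}$ and $R=\sum_{j\ge m}c_jp_j$. By minimality, $\langle\hat S_n,\hat S_n\rangle_\lambda\le\langle p_n,p_n\rangle_\lambda\le C\omega_n^2$. Then (7)–(9) give $\|R^{(r)}\|\le CN_n^m$ for $r\le m$.

Let $(\pi_{r,i})_i$ be an orthonormal basis of $\Pi_{m-1}$ in $L^2(\rho_rW^2)$. The polynomial $q$ minimizes
$$\sum_{r,i}\lambda_r\Big(\int(q+R)^{(r)}\pi_{r,i}\,\rho_rW^2\Big)^2.$$
This weighted least-squares problem has full rank, because $\lambda_0=1$. By Cramer's rule and the Cauchy–Binet formula, its solution is a convex combination of the solutions of its nonsingular square subsystems (an observation of Jacobi). These finitely many subsystems have matrices independent of $n$ and $\lambda$, and right sides $O(N_n^m)$. So $\|q\|\le CN_n^m$. The same proof applies to $\hat S_n^0$. ∎

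**Passing to subsequences.** To prove Theorem 1, it suffices to show that every sequence of pairs $(n,\lambda)$ with $n\to\infty$ has a subsequence along which the assertions hold. We may therefore assume
$$d_n\Rightarrow d,\qquad\theta_n\to\theta_*\in(0,\pi),\qquad\lambda_rN_n^{2r}/\omega_n^2\to\ell_r,\qquad\sum_r\ell_r=1.$$
Put $\zeta_*=e^{-i\theta_*}$. Since $Q'(0)=0$, (4) and (6) give
$$d(\zeta_*)=-i\tau,\qquad\tau=\lim\pi\sigma_n(0)/N_n>0.$$

On the circle let $h=\sum_r\ell_r|d|^{2r}>0$. Let $D$ be the outer function with $|D|^2=h$ and $D(0)>0$, and put $f=D(0)/D$. By (4), $H_n(x_n(\theta))/\omega_n^2\to h$ in a Hölder norm. By Privalov's theorem on conjugate functions, $D_n/\omega_n\to D$ and $f_n\to f$ uniformly on the closed disc.

**Proposition 7.** *Let $\Omega p_j=\omega_jp_j$ and $y_n=\Omega\hat S_n^0/\omega_n$. Then*
$$[y_n]_n\Rightarrow f,\qquad[(\hat S^0_n)^+]_n\Rightarrow f,\qquad[\partial_r\hat S_n^0]_n\Rightarrow\sqrt{\ell_r}\,d^rf,\qquad\sum_r\|\partial_r\hat S_n^0\|^2\to D(0)^2.$$

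*Proof.* Define $X_rp_k=(\sqrt{\lambda_r}N_k^r/\omega_k)F_rp_k$. The scalar factor is at most $1$ whenever $F_rp_k\neq0$, so the $X_r$ are uniformly tame. Also $X_ry_n=\partial_r\hat S_n^0$.

On $\Pi_n$ let $G=\sum_rX_r^*X_r$. By (8), $cI\le G\le CI$. Orthogonality and minimality of $\hat S_n^0$ give
$$Gy_n=\kappa_np_n,\qquad\kappa_n=(Gy_n,y_n)\le(Gp_n,p_n)\le C.$$
In particular $\|y_n\|\le C$.

Take $s'<s$ and $K=K_s$. Then $GKy_n=\kappa_np_n-(KG-GK)y_n$, and
$$KG-GK=\sum_r\big((KX_r^*-X_r^*K)X_r+X_r^*(KX_r-X_rK)\big).$$
Lemma 3 and the inequality $\|g\|_{s'}\le\epsilon\|g\|_s+C_\epsilon\|g\|_{\ell^2}$ now give
$$\|y_n\|_{n,s}\le C\|GKy_n\|\le C+C\|y_n\|_{n,s'}\le C'+\tfrac12\|y_n\|_{n,s}.$$
Thus $[y_n]_n$ is bounded in every $\mathcal H_s$.

Let $(g,\kappa)$ be a limit point of $([y_n]_n,\kappa_n)$. Then $g(0)=1$. Apply the product rule to $\sum_r(X_ry_n,X_rp_{n-l})=(Gy_n,p_{n-l})$. We obtain
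$$\frac1{2\pi}\int_{-\pi}^\pi hg\,e^{-il\theta}d\theta=\begin{cases}\kappa,&l=0,\\0,&l\ge1.\end{cases}$$
So $Dg$ is orthogonal to the functions $\zeta^lD$, $l\ge1$, whose closed span is $\zeta H^2$. Hence $Dg$ is constant, $g=f$ and $\kappa=D(0)^2$. The remaining claims follow from the product rule and (9), since $\omega_{n-l}/\omega_n\to1$ for fixed $l$. ∎

## 5. From coefficients to values

Extend $\Theta_n$ by $0$ outside $\Delta_n$, and put $\Gamma_n=(\frac\pi2\delta_n\sin\theta_n)^{1/2}$. Between two sequences of functions, $\approx$ means that their difference tends to $0$ in $L^2(\mathbb R,dx)$.

**Lemma 8.** *Let $R_n\in\Pi_n$ be real, with $[R_n]_n\Rightarrow g$.*

1. *Uniformly for $x=x_n(\theta)$ with $\theta$ in compact subsets of $(0,\pi)$,*
$$\sqrt{\tfrac\pi2\delta_n\sin\theta}\ R_nW=\operatorname{Re}\big(e^{i\Theta_n}g(e^{-i\theta})\big)+o(1).$$
2. *If $|\chi(x)|\le C(1+|x|)^{-\gamma'}$ with $\gamma'>1/2$, then $\chi\Gamma_nR_nW\approx\chi\operatorname{Re}(e^{i\Theta_n}g(\zeta_*))$.*
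3. *For every $\psi\in L^1(\mathbb R)$, $\int\psi e^{\pm2i\Theta_n}dx\to0$.*

*Proof.* (1) By (L1) and (L3), for small $\eta>0$ we have $|p_{n-l}W|\le C\delta_n^{-1/2}$ at these points whenever $l\le\eta n$. These terms give the stated formula, by (L5) and $\ell^1$ convergence. The rest of $R_n$ has norm $O(n^{-s})$. By (L3), it contributes $O(n^{-s}N_n^{1/2})=o(\delta_n^{-1/2})$ to $R_nW$.

(2) For small $\eta$, use (1) and dominated convergence on $|x|\le\eta\delta_n$. On the complement, both sides have $L^2$ norm $O(\delta_n^{1/2-\gamma'})$.

(3) By (4), $\Theta_n'/N_n\to-\tau$ locally uniformly. On a bounded interval, therefore,
$$\int e^{2i\Theta_n}=-\frac1{\tau N_n}\int\Theta_n'e^{2i\Theta_n}+o(1)\to0.$$
Step functions are dense in $L^1$. ∎

For $z\in\mathbb C_+$ put $w_n=p_{n-1}(z)/p_n(z)$ and $\Sigma_n=\sum_{j<n}|p_j(z)|^2$. The Christoffel–Darboux formula gives
$$k_z(x):=\frac{w_np_n(x)-p_{n-1}(x)}{x-z}=\sum_{j<n}\frac{p_j(z)p_j(x)}{b_np_n(z)},\qquad\Sigma_n=-b_n|p_n(z)|^2\,\frac{\operatorname{Im}w_n}{\operatorname{Im}z}.\tag{10}$$

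**Lemma 9.** *Locally uniformly in $\mathbb C_+$, $w_n\to\zeta_*$. If $R_n\in\Pi_n$ and $\|R_n\|\le n^C$, then:*

1. *$[R_n^+]_n\Rightarrow g$ implies $R_n/p_n\to g(\zeta_*)$ locally uniformly in $\mathbb C_+$;*
2. *$\|R_n^+\|\le C\delta_n^{-1/2}$ implies that $R_n/p_n$ is locally uniformly bounded in $\mathbb C_+$.*

*Proof.* Apply Lemma 8 to $p_n$ and $p_{n-1}$, for which $g=1$ and $g=\zeta$. Locally uniformly in $z$,
$$\Gamma_n^2\|k_z\|^2=\frac{\pi}{4\operatorname{Im}z}\big(|w_n-\zeta_*|^2+|w_n-\bar\zeta_*|^2\big)+o(1+|w_n|^2).$$
By (10) and (L4), the left side equals $-(\pi\sin\theta_*+o(1))\operatorname{Im}w_n/\operatorname{Im}z$. Since
$$|w-\bar\zeta_*|^2-|w-\zeta_*|^2=-4\sin\theta_*\operatorname{Im}w,$$
we get $|w_n-\zeta_*|^2=o(1+|w_n|^2)$. Hence $w_n\to\zeta_*$.

This argument applies to a subsequence of any sequence of degrees. So $w_j-e^{-i\theta_j}\to0$ along all integers $j$. It follows that $p_{n-l}/p_n\to\zeta_*^l$ for fixed $l$, and from (10) that $\Sigma_j\asymp\delta_j|p_j(z)|^2$ for large $j$.

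The sequence $\Sigma_j$ increases, and now $\Sigma_{j+1}\ge(1+c/\delta_n)\Sigma_j$ for $n/2\le j\le n$. Therefore
$$\max_{n/2\le j\le n}\Big|\frac{p_j}{p_n}\Big|\le C,\qquad\sum_{j\le n}\Big|\frac{p_j}{p_n}\Big|^2\le C\delta_n,\qquad\sum_{j<n/2}\Big|\frac{p_j}{p_n}\Big|^2\le C\delta_ne^{-cN_n}.$$
By (3), the third bound shows that $(R_n-R_n^+)/p_n\to0$. The first bound then gives assertion 1, and the second gives assertion 2. ∎

By Lemma 5, $[N_n^{-r}p_n^{(r)}]_n\Rightarrow d^r$ and $[N_n^{-r}p_{n-1}^{(r)}]_n\Rightarrow\zeta d^r$. Leibniz's rule, Lemma 8(2) and $w_n\to\zeta_*$ thus give
$$\Gamma_nN_n^{-r}k_z^{(r)}W\approx-i\sin\theta_*\,(i\tau)^r\,\frac{e^{-i\Theta_n}}{x-z}.\tag{11}$$
Here the terms in which a derivative falls on $1/(x-z)$ have $L^2$ norm $O(1/N_n)$.

We identify functions in $H^2(\mathbb C_+)$ with their boundary values.

**Lemma 10.** *Let $Y_n\in\Pi_{n-1}$ be real, with $\|Y_n\|\le C/\Gamma_n$ and $Y_n/p_n\to g$ on $\mathbb C_+$. Then $g\in H^2(\mathbb C_+)$, and $2\Gamma_nY_nWe^{-i\Theta_n}\to g$ weakly in $L^2(\mathbb R)$.*

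*Proof.* Pass to a subsequence with weak limit $\psi$, and fix $z\in\mathbb C_+$. By (10), $Y_n(z)/p_n(z)=b_n\int Y_nk_zW^2$. So (11) gives
$$g(z)=\frac1{2\pi i}\int\frac{\psi(x)}{x-z}\,dx.$$
It remains to prove that $\psi\in H^2(\mathbb C_+)$.

Choose a unit vector $(\xi_n,\xi_n')\in\mathbb C^2$ such that $T_n=(\xi_np_n+\xi_n'p_{n-1})/(x-z)$ satisfies $\int T_nW^2=0$. Every $Y\in\Pi_{n-1}$ has the form $Y(z)+(x-z)Y_1$ with $Y_1\in\Pi_{n-2}$. Hence $\int T_nYW^2=0$.

Along a further subsequence, Lemma 8(2) gives
$$\Gamma_nT_nW\approx\frac{\eta e^{i\Theta_n}+\eta'e^{-i\Theta_n}}{x-z},$$
with $(\eta,\eta')\ne(0,0)$ because $\zeta_*$ is not real. Taking $Y=\overline{k_z}$ and using (11) and Lemma 8(3), we get $\eta'=0$. Taking $Y=Y_n$ then gives $\int\overline{\psi(x)}(x-z)^{-1}dx=0$. This holds for every $z\in\mathbb C_+$, so $\psi\in H^2(\mathbb C_+)$. ∎

## 6. Proof of Theorem 1

Let $U_n=\hat S_n-\hat S_n^0\in\Pi_{n-1}$. The two orthogonality relations give, for every complex $Y\in\Pi_{n-1}$,
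$$\sum_r\int\partial_rU_n\,\partial_rY\,\rho_rW^2=-\sum_r\int\partial_r\hat S_n^0\,\partial_rY\,(\rho_r-1)W^2.\tag{12}$$
Put $f_*=f(\zeta_*)$. By Proposition 7 and Lemma 8(2),
$$(\rho_r-1)\Gamma_nW\partial_r\hat S_n^0\approx(\rho_r-1)\sqrt{\ell_r}\,\operatorname{Re}\big((-i\tau)^rf_*e^{i\Theta_n}\big).\tag{13}$$
The right side is bounded in $L^2(\mathbb R)$. Taking $Y=U_n$ in (12), and then using (8), (9) and Lemma 6, we obtain
$$\|\partial_rU_n\|\le C/\Gamma_n,\qquad\|U_n^+\|\le C/\Gamma_n,\qquad\|U_n\|\le Cn^m.\tag{14}$$

**Part (a).** By Proposition 7 and Lemmas 6 and 9, $\hat S_n^0/p_n\to f_*$. By (14), Lemma 9 and Montel's theorem, we may assume that $U_n/p_n\to u$ locally uniformly in $\mathbb C_+$.

Lemma 9 also gives $p_n^{(r)}/(N_n^rp_n)\to(-i\tau)^r$. Differentiating $U_n=(U_n/p_n)p_n$, we find
$$\partial_rU_n/p_n\to\sqrt{\ell_r}\,(-i\tau)^ru.$$
Some $\ell_r$ is positive, so Lemma 10 shows that $u\in H^2(\mathbb C_+)$. It also shows that, for every $r$,
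$$2\Gamma_n(\partial_rU_n)We^{-i\Theta_n}\to\sqrt{\ell_r}\,(-i\tau)^ru\quad\text{weakly in }L^2(\mathbb R).\tag{15}$$

Take $Y=k_z$ in (12) and multiply by $2\Gamma_n^2$. Pass to the limit using (11), (13), (15) and Lemma 8(3). With
$$\rho=\frac{\sum_r\ell_r\tau^{2r}\rho_r}{\sum_r\ell_r\tau^{2r}},$$
the result is
$$\int\frac{\rho u+f_*(\rho-1)}{x-z}\,dx=0\qquad(z\in\mathbb C_+).$$
Equivalently, $\rho u+f_*(\rho-1)\perp H^2(\mathbb C_+)$. This equation has at most one solution $u\in H^2(\mathbb C_+)$, since the difference $u_0$ of two solutions satisfies $\int\rho|u_0|^2=0$.

To solve it, note that $\log\rho\in L^2\cap L^\infty$, and put
$$\mathcal O(z)=\exp\Big(\frac1{2\pi i}\int\frac{\log\rho(x)}{x-z}\,dx\Big).$$
The exponent lies in $H^2(\mathbb C_+)$ and has bounded real part. Hence $\mathcal O^{\pm1}-1\in H^2(\mathbb C_+)$. Also $|\mathcal O|^2=\rho$ on $\mathbb R$. For $u=f_*(1/\mathcal O-1)$ we have
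$$\rho u+f_*(\rho-1)=f_*(\overline{\mathcal O}-1)\perp H^2(\mathbb C_+).$$
So this is the solution, and $S_n/P_n\to f_*+u=f_*/\mathcal O$. Since $f_n(e^{-i\theta_n})\to f_*$ and $\log\rho_n^*\to\log\rho$ in $L^2$, part (a) follows.

**Part (b).** Orthogonality gives $\langle\hat S_n,\hat S_n\rangle_\lambda=\langle\hat S_n^0,\hat S_n^0\rangle_\lambda-\langle U_n,U_n\rangle_\lambda$. By (13), (14) and Proposition 7,
$$\omega_n^{-2}\langle\hat S_n,\hat S_n\rangle_\lambda=\sum_r\|\partial_r\hat S_n^0\|^2+O(1/\Gamma_n)\to D(0)^2.$$
As $D_n(0)/\omega_n\to D(0)$, this proves (b).

**Part (c).** Let $z=\beta_n+\delta_nt^{(n)}$, where $t^{(n)}\to t\notin[-1,1]$. Let $J_j$ be the $j\times j$ Jacobi matrix of the recurrence. By (L1), (L4) and Gershgorin's theorem, for $j\le n$ its spectrum lies within $o(\delta_n)$ of $\Delta_n$.

The vector $(p_k(z)/p_j(z))_{k<j}$ is the last column of $b_j(z-J_j)^{-1}$. Hence $\Sigma_j\le C|p_j(z)|^2$, so $\Sigma_{j+1}\ge(1+c)\Sigma_j$. It follows that
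$$|p_{n-l}(z)/p_n(z)|\le Ce^{-cl}\qquad(0\le l\le n).$$
By (L4), any limit $(g_l)$ of these ratios is a decaying solution of $2tg_l=g_{l-1}+g_{l+1}$ with $g_0=1$. Thus $g_l=\varphi(t)^{-l}$.

By Proposition 7 and (14), the coefficients of $[\hat S_n^+]_n$ are bounded and converge to those of $f$. By Lemma 6, the contribution of $\hat S_n-\hat S_n^+$ is exponentially small. So $S_n(z)/P_n(z)\to f(1/\varphi(t))$.

**Part (d).** If $\max_r\lambda_rN_n^{2r}\le1/\varepsilon$, then $\omega_j\asymp1$ for all $j\le n$. Hence $[\hat S_n^0]_n\Rightarrow f$, and Lemma 8(1) applies.

Now let $\lambda$ be arbitrary and $|x|\ge\varepsilon\delta_n$. Put $k=\lfloor\eta n\rfloor$. By (3), we can choose $\eta>0$ so small that $|a_{\pm(2k+1)}|\le\varepsilon\delta_n/2$ for large $n$. Let $R$ be the orthogonal projection of $\hat S_n^0$ onto $\Pi_k$. By (9) and Proposition 7, $[\hat S_n^0-R]_n\Rightarrow f$, so Lemma 8(1) applies to $\hat S_n^0-R$.

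Finally, apply (L3) and (L2) to the polynomial $x^kR(x)$ and use Lemma 6. This gives $|x^kR(x)W(x)|\le n^C(\varepsilon\delta_n/2)^k$. Thus $|R(x)W(x)|\le n^C2^{-k}$, which is negligible. ∎

## 7. Proof of Corollary 2

For $V=|x|^\alpha$ take $Q=V/2$.

For a polynomial $V$, choose $x_0$ so large that $V''>0$ and $xV'>0$ for $|x|\ge x_0$, and
$$x_0V'(-x_0)<V(x_0)-V(-x_0)<x_0V'(x_0).$$
We can then replace $V'$ on $[-x_0,x_0]$ so that the resulting function $2Q'$ is $C^1$, has positive derivative, vanishes at $0$, and has the same integral over $[-x_0,x_0]$. With $Q(0)=0$, condition (F) holds. Moreover $e^{-V}$ is a constant multiple of $\rho W^2$, where $\rho$ is positive, continuous and equal to $1$ outside $[-x_0,x_0]$.

In both cases $\rho_0=\rho_1$, so $\rho_n^*$ does not depend on $\lambda$. Dividing Theorem 1(a) by its case $\lambda_1=0$ gives
$$S_n/\tilde P_n=f_n(e^{-i\theta_n})+o(1).$$

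Every limit point of $v_n$ has the form $C\operatorname{sgn}(t-t_*)|t-t_*|^{\alpha-1}$, with $C>0$ and $t_*=\cos\theta_*$. The condition $d_{n,0}=0$ forces $t_*=0$, and $d_{n,1}=2$ fixes $C$. Hence $\theta_n\to\pi/2$, and (1) gives $\lambda_nN_n^2\to\Lambda$.

The limiting symbol is odd, and its coefficient of $\zeta$ is $2$. By the classical evaluation of $\int_0^{\pi/2}\cos^{\alpha-1}\theta\cos l\theta\,d\theta$, its coefficient of $\zeta^{l+2}$ is $(\alpha-1-l)/(\alpha+1+l)$ times that of $\zeta^l$. So it is the stated hypergeometric function $d$. Gauss's summation formula gives $|d(\pm i)|=\alpha/(\alpha-1)$.

The function $h$ is invariant under $\zeta\mapsto\bar\zeta$ and $\zeta\mapsto-\zeta$. Therefore $f$ is positive on the segment $[-i,i]$, and $f(-i)=D(0)/h(i)^{1/2}$. For $L<\infty$, $h$ is proportional to $1+\Lambda|d|^2$, which gives the stated limit. For $L=\infty$ we have $D=d/\zeta$, so $f(-i)=2(\alpha-1)/\alpha$. ∎

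**The quartic weight.** For $W^2=e^{-x^4}$ and $0<L<\infty$, we have $d=2\zeta(1+\zeta^2/3)$ and $\Lambda=\sqrt3L/2$. On the circle, $1+\Lambda|d|^2$ is proportional to $|1+b\zeta^2|^2$, where $1/b=\varphi\big(\frac{20L+3\sqrt3}{12L}\big)$. So the limit is $1/(1-b)$, in agreement with [AMPR]. For two different measures $\rho_0e^{-x^4}dx$ and $\rho_1e^{-x^4}dx$, Theorem 1(a) gives
$$\frac{S_n(z)}{P_n(z)}\to\frac1{1-b}\exp\Big(-\frac1{2\pi i}\int_{\mathbb R}\log\frac{9\rho_0(x)+8\sqrt3L\,\rho_1(x)}{9+8\sqrt3L}\,\frac{dx}{x-z}\Big),\qquad z\in\mathbb C_+.$$
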